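\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sX}{\mathscr X}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\dlog}{dlog}
\title{A short proof of Hodge--de Rham degeneration for toroidal triples}
\author{Claude}
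\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Wei's theorem that the logarithmic Hodge--de Rham spectral sequence of a proper toroidal triple $(X,!B,*C)$ degenerates at $E_1$. The proof uses no Hodge theory, no modification of $X$, and no Bott vanishing. Following Deligne--Illusie and Felten--Filip--Ruddat, we reduce modulo a prime. We split the de Rham complex on the smooth locus by inverting a map that is a homotopy equivalence over each toric chart. For this reason, the splitting extends across the singularities.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a normal complex variety of dimension $n$, carrying reduced divisors $B$ and $C$ that share no component, and put $D=B+C$. We are concerned with differential forms that have logarithmic poles along $C$ and restrict to zero on $B$. The model for their behavior is the following classical statement.

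\begin{theorem}[The smooth case]
If $X$ is smooth and proper and $D$ is a normal crossing divisor, then the Hodge--de Rham spectral sequence of $\Omega_X^\bullet(\log D)(-B)$ degenerates at $E_1$.
\end{theorem}

This is due to Deligne~\cite{Del71} when $B=0$, and the general case is in~\cite[\S4.2]{DI87}. We shall not need to assume it. Wei~\cite{Wei24} extended it to the following class of singular varieties.

\begin{definition}\label{intro:triple}
The triple $(X,!B,*C)$ is \emph{toroidal} if $X$ is covered by the images of \'etale maps $f\colon V\to X$ with the following property. There are an affine toric variety $T$, reduced invariant divisors $B_T$ and $C_T$ sharing no component, and an \'etale map $g\colon V\to T$ such that $f^*B=g^*B_T$ and $f^*C=g^*C_T$. The divisor $B_T+C_T$ need not be the whole toric boundary.
\end{definition}

Let $j\colon X^\circ\hookrightarrow X$ be the open set on which $X$ and $D$ are smooth. Its complement has codimension at least two. Danilov's logarithmic de Rham complex is the termwise direct image
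\[
 \Omega^\bullet_{(X,!B,*C)}=j_*\bigl(\Omega^\bullet_{X^\circ}(\log D)(-B)\bigr).
\]
We place $i$-forms in degree $i$, whereas~\cite{Wei24} shifts this complex by $[n]$. The letter $p$ is reserved for a prime.

\begin{theorem}[{Wei~\cite[Theorem~1.4]{Wei24}}]\label{thm:degeneration}
For every toroidal triple $(X,!B,*C)$ with $X$ proper, the spectral sequence
\[
 E_1^{i,q}=H^q\bigl(X,\Omega^i_{(X,!B,*C)}\bigr)\quad\Longrightarrow\quad
 \mathbb H^{i+q}\bigl(X,\Omega^\bullet_{(X,!B,*C)}\bigr)
\]
degenerates at $E_1$.
\end{theorem}

The problem goes back to a conjecture of Danilov~\cite[\S15.9]{Dan78}. Earlier work settled the cases $B=C=0$~\cite{GNAPGP88,Dan91}, $C=0$~\cite{Amb18}, and $X$ toric~\cite[Theorem~1.4]{Fuj08}. The case $B=0$ is a theorem of Felten, Filip, and Ruddat~\cite[Theorem~1.4]{FFR21}, who obtain it from a Deligne--Illusie theorem for log toroidal families. Related degeneration results in characteristic $p$ are due to Ogus~\cite{Ogu20}.

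To our knowledge, Wei's is the only proof that allows both divisors. It realizes the logarithmic complex by extending the constant sheaf by $*$ across $C$ and by $!$ across $B$. On $X$ itself this can give the wrong complex. Wei therefore constructs a small modification of $X$ and further subdivisions of its charts, proves a relative Bott vanishing theorem to control them, and identifies the Hodge filtration by induction on dimension~\cite[\S\S3--5]{Wei24}. Degeneration then follows from Saito's theory of mixed Hodge modules. That realization has other applications, including a vanishing theorem, which we do not address here.

We replace all of these steps by one statement in characteristic $p$. Toroidal triples over a ring are defined in Section~\ref{sec:prelim}, and $F$ denotes the absolute Frobenius.

\begin{theorem}\label{thm:decomposition}
Let $(X,!B,*C)$ be the reduction modulo $p$ of a toroidal triple of dimension $n<p$ over $\Z/p^2$. In the derived category of $\cO_X$-modules,
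\[
 F_*\Omega^\bullet_{(X,!B,*C)}\simeq\bigoplus_{i=0}^n\Omega^i_{(X,!B,*C)}[-i].
\]
\end{theorem}

The relative position of $B$ and $C$ plays no role in the proof. On a toric chart, the conditions that they impose on a monomial $x^m$ depend only on the signs of its orders along the invariant divisors, and these signs do not change under $m\mapsto pm$. The one real issue is that $j_*$ does not preserve quasi-isomorphisms, so a decomposition on $X^\circ$ does not formally give one on $X$. It does, however, preserve homotopy equivalences. We write the decomposition on $X^\circ$ as a diagram whose only backward arrow is a homotopy equivalence over each toric chart, and apply $j_*$ to that diagram.

The method is that of Deligne and Illusie~\cite{DI87}, to whom we owe Lemma~\ref{lem:liftings}, the antisymmetrization, and the return to characteristic zero. The closest earlier work is~\cite{FFR21}, where the method is applied to reflexive forms on toroidal pairs and the difficulty with $j_*$ is already met and overcome for $B=0$. Lemma~\ref{lem:weights} is Danilov's formula~\cite[\S15.5]{Dan78}; see also~\cite[Proposition~2.1]{Wei24}. Lemma~\ref{lem:toric-frobenius} adds the two markings to a computation of Blickle~\cite[\S3]{Bli01}, and the map in it was used in~\cite{BTLM97,Fuj08}. The extension in Proposition~\ref{prop:two-term} is the usual one attached to the torsor of Frobenius liftings~\cite{Sri90,OV07}. Powers of a two-term complex are used to study the smooth de Rham complex in~\cite{AS23}. Our contribution is to combine these ideas into a direct proof for arbitrary $B$ and $C$. Compared with the route through log toroidal families, it needs no logarithmic schemes and no global Cartier isomorphism, and base change reduces to a remark on integer matrices.

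Section~\ref{sec:prelim} contains the two toric computations. Section~\ref{sec:frobenius} proves Theorem~\ref{thm:decomposition}, and Section~\ref{sec:degeneration} deduces Theorem~\ref{thm:degeneration}. We take for granted only general facts on \'etale morphisms, descent, spreading out, and coherent cohomology.

\section{Preliminaries}\label{sec:prelim}

Let $N\simeq\Z^n$ and $M$ be dual lattices, and let $\sigma\subset N_{\mathbb R}$ be a strongly convex rational polyhedral cone. Partition the set of primitive generators of its rays as $\mathfrak A\sqcup\mathfrak B\sqcup\mathfrak C$, and put
\[
 P=\{m\in\sigma^\vee\cap M:\langle m,v\rangle>0\text{ for all }v\in\mathfrak B\}.
\]
Over a noetherian ring $R$, these data define a \emph{toric model} $(T,!B_T,*C_T)$. Here $T=\Spec R[\sigma^\vee\cap M]$, the ideal of $B_T$ is spanned by the monomials $x^m$ with $m\in P$, and $C_T$ is defined in the same way from $\mathfrak C$. The coordinate rings of $T$, $B_T$, and $C_T$ have monomial bases, so they are flat over $R$.

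\begin{definition}\label{def:relative}
A \emph{toroidal triple of dimension $n$ over $R$} is a separated $R$-scheme $X$ of finite type, with closed subschemes $B$ and $C$, that is covered by the images of finitely many toric charts. A \emph{toric chart} is a pair of \'etale $R$-morphisms
\[
 X\xleftarrow{\ f\ }V\xrightarrow{\ g\ }T
\]
with $V$ affine and $T$ a toric model of relative dimension $n$, such that $f^{-1}B=g^{-1}B_T$ and $f^{-1}C=g^{-1}C_T$ as schemes.
\end{definition}

This notion is stable under change of the base ring. A triple as in Definition~\ref{intro:triple} is a toroidal triple over $\C$, since \'etale pullback preserves reducedness.

Let $j\colon X^\circ\hookrightarrow X$ be the largest open set on which $X$, $B$, and $C$ are smooth over $R$ and $B\cap C$ is empty. Its formation commutes with \'etale pullback and, by flatness, with change of $R$. In particular, a chart has $V^\circ=f^{-1}X^\circ=g^{-1}T^\circ$. On $X^\circ$, the sum $D=B+C$ is a smooth relative divisor. We abbreviate
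\[
 \omega^\bullet=\Omega^\bullet_{X^\circ/R}(\log D),\qquad
 \cK_X^\bullet=\Omega^\bullet_{(X,!B,*C)}=j_*\bigl(\omega^\bullet(-B)\bigr).
\]
The functor $j_*$ is always underived and applied term by term. On quasi-coherent sheaves it commutes with flat pullback, so $f^*\cK^i_X=\cK^i_V=g^*\cK^i_T$.

\subsection{Logarithmic forms on a toric model}

Identify $m\in M$ with $\dlog x^m$, and put $M_R=M\otimes R$. The $i$-forms on the torus are the finite sums of terms $x^m\alpha$ with $\alpha\in\bigwedge^iM_R$, and $d(x^m\alpha)=x^m(m\wedge\alpha)$. Writing $\iota_v$ for contraction with $v$, set
\begin{equation}\label{pre:coefficients}
 E^i_m=\Bigl\{\alpha\in\textstyle\bigwedge^iM_R:\ \iota_v\alpha=0
 \text{ for all }v\in\mathfrak A\text{ such that }\langle m,v\rangle=0\text{ in }\Z\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:weights}
If $R$ is regular, then $\Gamma(T,\cK^i_T)=\bigoplus_{m\in P}x^mE^i_m$. In particular, $\cK^i_T$ is coherent.
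\end{lemma}

\begin{proof}
For a ray generator $v$, choose a basis $e_1,\ldots,e_n$ of $M$ with $\langle e_1,v\rangle=1$ and $e_2,\ldots,e_n\in v^\perp$, and put $x_l=x^{e_l}$. The open subset of $T$ given by this ray is $U_v=\Spec R[x_1,x_2^{\pm1},\ldots,x_n^{\pm1}]$, and it lies in $T^\circ$. The torus and the $U_v$ cover the regular scheme $T^\circ$ outside a set of codimension at least two. Hence $\Gamma(T,\cK^i_T)$ consists of the forms on the torus that extend to a section of $\omega^i(-B)$ on every $U_v$. Since $dx_1=x_1e_1$, the sections on $U_v$ are the sums of terms $x^m\alpha$ satisfying
\[
 \begin{cases}
 \langle m,v\rangle>0&\text{if }v\in\mathfrak B,\\
 \langle m,v\rangle\geq0&\text{if }v\in\mathfrak C,\\
 \langle m,v\rangle>0,\ \text{ or }\ \langle m,v\rangle=0\text{ and }\iota_v\alpha=0&\text{if }v\in\mathfrak A.
 \end{cases}
\]
Imposing these conditions for all $v$ gives the formula. It exhibits the quasi-coherent sheaf $\cK^i_T$ as a submodule of $\cO_T\otimes\bigwedge^iM$, which proves coherence.
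\end{proof}

\subsection{Frobenius on a toric model}

Over $\Fp$, the differential of $F_*\cK^\bullet_X$ is $\cO_X$-linear. The relative Frobenius of an \'etale morphism is an isomorphism, so $F_*$ commutes with \'etale pullback. On a chart we thus have equalities of complexes $f^*F_*\cK_X^\bullet=F_*\cK^\bullet_V=g^*F_*\cK^\bullet_T$. On the toric model, the decomposition can be written down.

\begin{lemma}\label{lem:toric-frobenius}
For $R=\Fp$, the rule $x^m\alpha\mapsto x^{pm}\alpha$ defines an $\cO_T$-linear quasi-isomorphism
\[
 \varphi\colon\bigoplus_i\cK^i_T[-i]\longrightarrow F_*\cK^\bullet_T.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}, the global sections of the target form the direct sum of the complexes $(E^\bullet_m,m\wedge-)$ for $m\in P$. We have $pm\in P$ if and only if $m\in P$, and $E^i_{pm}=E^i_m$. The differential vanishes in weight $pm$. Thus $\varphi$ is an isomorphism onto the subcomplex of weights in $pM$. It is $\cO_T$-linear because $x^m$ acts on the target as multiplication by $x^{pm}$.

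If $m\in P\setminus pM$, choose $w\in N$ with $\langle m,w\rangle\equiv1\pmod p$. The contraction $\iota_w$ anticommutes with every $\iota_v$, so it preserves $E^\bullet_m$. The identity $\iota_w(m\wedge\alpha)+m\wedge\iota_w\alpha=\alpha$ shows that $E^\bullet_m$ is acyclic.
\end{proof}

\section{Frobenius liftings and decomposition}\label{sec:frobenius}

The maps $\varphi$ coming from different charts need not agree. We first compare them on the smooth locus and then pass to $X$.

\subsection{Liftings on a smooth pair}

Let $\wt Y$ be smooth of finite type over $\Z/p^2$, with a smooth relative divisor $\wt D$. Let $(Y,D)$ be the reduction modulo $p$, and put $\omega^\bullet=\Omega^\bullet_Y(\log D)$. A \emph{Frobenius lifting} is an endomorphism $\Phi$ of $\wt Y$ that reduces to $F$ and satisfies $\Phi^*\wt D=p\wt D$. By the infinitesimal lifting property, it induces a unique compatible Frobenius lifting on every \'etale $\wt Y$-scheme. For a locally free sheaf $\mathcal F$ on $\wt Y$, division by $p$ means the inverse of the isomorphism $p\colon\mathcal F/p\mathcal F\to p\mathcal F$.

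\begin{lemma}[Deligne--Illusie]\label{lem:liftings}
Frobenius liftings $\Phi,\Psi,\Theta$ give $\cO_Y$-linear maps $\zeta_\Phi=\Phi^*/p\colon\omega^1\to F_*\omega^1$ and $h_{\Phi\Psi}\colon\omega^1\to F_*\cO_Y$, compatible with \'etale pullback, such that
\[
 d\circ\zeta_\Phi=0,\qquad \zeta_\Phi-\zeta_\Psi=d\circ h_{\Phi\Psi},\qquad
 h_{\Phi\Psi}+h_{\Psi\Theta}=h_{\Phi\Theta}.
\]
\end{lemma}

\begin{proof}
Let $t$ be a local unit on $\wt Y$ or a local equation of $\wt D$. The forms $\dlog t$ generate the sheaf of logarithmic $1$-forms. There is a unique local function $\delta_\Phi(t)$ on $Y$ with $\Phi^*t=t^p(1+p\,\delta_\Phi(t))$. Hence $\Phi^*$ is divisible by $p$ on logarithmic $1$-forms, and
\[
 \zeta_\Phi(\dlog t)=\dlog t+d\,\delta_\Phi(t).
\]
On functions, $(\Phi^*-\Psi^*)/p$ is a derivation $\cO_Y\to F_*\cO_Y$ that sends $t$ to $t^p(\delta_\Phi(t)-\delta_\Psi(t))$. The associated linear map on $\Omega^1_Y$ therefore extends to $\omega^1$, with
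\[
 h_{\Phi\Psi}(\dlog t)=\delta_\Phi(t)-\delta_\Psi(t).
\]
Each assertion is an equality of linear maps, and the two displayed formulas verify it on generators.
\end{proof}

These identities are exactly what is needed to glue a two-term complex.

\begin{proposition}\label{prop:two-term}
Let $\wt U\to\wt Y$ be a surjective \'etale morphism of finite type with reduction $U\to Y$, and let $\Phi$ be a Frobenius lifting on $\wt U$. There are a complex $\cG$ of coherent sheaves on $Y$, in degrees $0$ and $1$, and $\cO_Y$-linear chain maps
\[
 \omega^1[-1]\xleftarrow{\ a\ }\cG\xrightarrow{\ b\ }F_*\omega^\bullet
\]
such that, over $U$, the map $a$ has an $\cO_U$-linear homotopy inverse $s$ with $b\circ s=\zeta_\Phi$.
\end{proposition}

\begin{proof}
Over $U$, take
\[
 \cG_U=\bigl[F_*\cO_U\xrightarrow{\ u\mapsto(u,0)\ }F_*\cO_U\oplus\omega^1_U\bigr].
\]
Let $b$ be the identity in degree $0$. In degree $1$, put
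\[
 a(u,\eta)=\eta,\qquad b(u,\eta)=du+\zeta_\Phi(\eta),\qquad s(\eta)=(0,\eta).
\]
Then $b$ is a chain map because $d\circ\zeta_\Phi=0$. The complex $\cG_U$ is the direct sum of $\omega_U^1[-1]$ and the contractible complex $[F_*\cO_U\xrightarrow{\id}F_*\cO_U]$, so $s$ is a homotopy inverse of $a$.

The two projections of $\wt U\times_{\wt Y}\wt U$ induce Frobenius liftings $\Phi_1,\Phi_2$ on it. Identify the first pullback of $\cG_U$ with the second by the identity in degree $0$ and by
\[
 (u,\eta)\longmapsto\bigl(u+h_{\Phi_1\Phi_2}(\eta),\eta\bigr)
\]
in degree $1$. This commutes with the differential and with $a$. It commutes with $b$ by the second identity of Lemma~\ref{lem:liftings}, and it satisfies the cocycle condition by the third. Hence $\cG_U$, $a$, and $b$ descend to $Y$.
\end{proof}

\subsection{Extension across the singularities}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
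We mark the triple over $\Z/p^2$ and its charts with tildes. On each toric model $\wt T$, the endomorphism $\Phi$ given by $x^m\mapsto x^{pm}$ reduces to $F$. The ideal of $\wt D$ on $\wt T^\circ$ is invertible and generated by monomials, so it is locally generated by a single monomial. Thus $\Phi$ is a Frobenius lifting on $\wt T^\circ$. On the torus,
\begin{equation}\label{frob:toric-zeta}
 \zeta_\Phi(\dlog x^m)=\dlog x^m.
\end{equation}
Give each $\wt V^\circ$ the induced lifting, and apply Proposition~\ref{prop:two-term} to the cover of $\wt Y=\wt X^\circ$ by the disjoint union of the $\wt V^\circ$.

Fix $0\leq i\leq n$. All tensor products below are over $\cO_{X^\circ}$. Since $i<p$, the wedge product $(\omega^1)^{\otimes i}\to\omega^i$ has the section
\[
 \alt(\eta_1\wedge\cdots\wedge\eta_i)=\frac1{i!}\sum_{\pi\in S_i}\operatorname{sgn}(\pi)\,\eta_{\pi(1)}\otimes\cdots\otimes\eta_{\pi(i)}.
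\]
If $t$ is a section of the ideal $\cO(-B)$, then $t^p$ lies in this ideal and $d(t^p)=0$. We therefore have a linear chain map
\[
 \mu\colon(F_*\omega^\bullet)^{\otimes i}\otimes\cO(-B)\longrightarrow F_*\bigl(\omega^\bullet(-B)\bigr),\qquad
 \eta_1\otimes\cdots\otimes\eta_i\otimes t\longmapsto t^p\,\eta_1\wedge\cdots\wedge\eta_i.
\]
Twist $\alt$, $a^{\otimes i}$, and $b^{\otimes i}$ by $\cO(-B)$ and apply $j_*$, keeping the same names for the maps. As $j_*F_*=F_*j_*$, we obtain a diagram of complexes of quasi-coherent $\cO_X$-modules
\begin{equation}\label{frob:diagram}
 \cK^i_X[-i]\xrightarrow{\ \alt\ }j_*\bigl((\omega^1)^{\otimes i}(-B)\bigr)[-i]
 \xleftarrow{\ a^{\otimes i}\ }j_*\bigl(\cG^{\otimes i}(-B)\bigr)
 \xrightarrow{\ \mu\circ b^{\otimes i}\ }F_*\cK^\bullet_X.
\end{equation}

By flat base change, the pullback of~\eqref{frob:diagram} to a chart $V$ is the direct image of the corresponding diagram on $V^\circ$. On the whole of $V^\circ$, the map $a^{\otimes i}$ has the homotopy inverse $s^{\otimes i}$. Twisting and termwise direct image are additive functors, so they preserve homotopy inverses. The middle arrow of~\eqref{frob:diagram} is thus a homotopy equivalence on every chart, and hence a quasi-isomorphism on $X$ by faithful flatness. Inverting it gives a morphism
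\[
 \psi_i\colon\cK^i_X[-i]\longrightarrow F_*\cK^\bullet_X
\]
in the derived category of $\cO_X$-modules.

On $V$, the morphism $f^*\psi_i$ is represented by
\[
 \mu\circ b^{\otimes i}\circ s^{\otimes i}\circ\alt=\mu\circ\zeta_\Phi^{\otimes i}\circ\alt.
\]
The right side is the pullback under $g$ of the map on $T$ given by the same formula. By~\eqref{frob:toric-zeta}, that map sends $x^m\alpha$ to $x^{pm}\alpha$. Hence $f^*\bigl(\sum_i\psi_i\bigr)=g^*\varphi$, which is a quasi-isomorphism by Lemma~\ref{lem:toric-frobenius} and flatness of $g$. Since the charts cover $X$, the morphism $\sum_i\psi_i\colon\bigoplus_i\cK^i_X[-i]\to F_*\cK^\bullet_X$ is an isomorphism.
\end{proof}

\section{Hodge--de Rham degeneration}\label{sec:degeneration}

For a proper toroidal triple over a field $k$, the $E_1$ page is finite-dimensional. Degeneration is therefore equivalent to the equalities
\begin{equation}\label{deg:count}
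 \dim_k\mathbb H^r(X,\cK^\bullet_X)=\sum_{i+q=r}\dim_kH^q(X,\cK^i_X)\qquad\text{for all }r.
\end{equation}
We transport them from a finite field to $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:degeneration}]
\emph{Spreading out.} The triple and finitely many charts covering it are defined over a finitely generated subring $R\subset\C$, the toric models being defined over $\Z$. For $R$ large enough, properness, \'etaleness, surjectivity of the cover, and the equalities of subschemes in Definition~\ref{def:relative} hold over $R$~\cite[\S8 and 17.7.8]{EGA}. Thus $(X,!B,*C)$ comes by base change from a proper toroidal triple over $R$, whose underlying scheme we call $\sX$. We may invert finitely many nonzero elements of $R$ at will. In particular, we may assume that $R$ is smooth over $\Z$ and that $n!$ is a unit.

\emph{Base change.} By~\eqref{pre:coefficients}, each $E^i_m$ is the kernel over $R$ of an integer matrix that depends only on the chart, on $i$, and on a subset of $\mathfrak A$. There are finitely many such matrices. Invert their nonzero elementary divisors in $R$. By the Smith normal form, every $E^i_m$ is then free, and its formation commutes with any change of the base ring. Lemma~\ref{lem:weights}, applied on each chart, now shows that $\cK^i_\sX$ is coherent and flat over $R$, and that the natural map of complexes
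\[
 \cK^\bullet_\sX\otimes_Rk\longrightarrow\cK^\bullet_{\sX_k}
\]
is an isomorphism for every homomorphism from $R$ to a field $k$.

The $R$-modules $H^q(\sX,\cK^i_\sX)$ are finitely generated by properness, and so are the $\mathbb H^r(\sX,\cK^\bullet_\sX)$ by the spectral sequence. Only finitely many of these modules are nonzero, so after inverting one more element they are all free. The alternating \v Cech complexes of a finite affine open cover, which compute them, are then bounded complexes of flat $R$-modules with free cohomology. For such complexes, taking cohomology commutes with $-\otimes_Rk$. Consequently, neither side of~\eqref{deg:count} for $\sX_k$ depends on the choice of $R\to k$.

\emph{A finite field.} Let $k$ be the residue field at a maximal ideal of $R$. It is finite, of characteristic $p>n$. Its ring $W=W_2(k)$ of Witt vectors of length two is finite \'etale over $\Z/p^2$, with $W/pW=k$. Since $R$ is smooth over $\Z$, the map $R\to k$ lifts to $R\to W$. Composing the charts with the \'etale projections $T_W\to T_{\Z/p^2}$ makes $\sX_W$ a toroidal triple of dimension $n$ over $\Z/p^2$. Its reduction is $\sX_k$. As $k$ is \'etale over $\Fp$, the complex $\cK^\bullet_{\sX_k}$ is the same over either base.

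The absolute Frobenius is the identity on the underlying space, so Theorem~\ref{thm:decomposition} gives isomorphisms of finite groups
\[
 \mathbb H^r(\sX_k,\cK^\bullet_{\sX_k})\simeq\bigoplus_{i+q=r}H^q(\sX_k,\cK^i_{\sX_k}).
\]
Comparing orders gives~\eqref{deg:count} for $\sX_k$, and therefore for $\sX_\C=X$.
\end{proof}

By GAGA, the map from the algebraic spectral sequence to the analytic one is an isomorphism on $E_1$. The theorem thus holds on $X^{\mathrm{an}}$ as well.

\end{document}
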